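\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, enumerate, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ehk}{e_{HK}}

\title[$F$-signature and relative Hilbert-Kunz multiplicity]{$F$-signature and Relative Hilbert-Kunz Multiplicity:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Polstra and Tucker that the $F$-signature of an $F$-finite local ring is the infimum of its relative Hilbert-Kunz multiplicities. The required ideals are written down from a presentation matrix, with no use of approximately Gorenstein rings, injective hulls, completion, or tight closure. We also reduce their positivity criterion for sequences of ideals to the monotonicity of a single sequence of lengths.
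\end{abstract}

\maketitle

\section{Introduction}

All rings in this article are commutative and Noetherian of prime characteristic $p$. Let $(R,\m,k)$ be a local ring of dimension $d$, and write $R^{1/p^e}$ for $R$ regarded as a module over itself through the $e$-th iterate of Frobenius. Assume that $R$ is $F$-finite, meaning that these modules are finitely generated. Two limits are commonly used to measure the singularities of $R$. The first is the Hilbert-Kunz multiplicity of an ideal $I$ of finite colength \cite{Mon83}. The second is the $F$-signature \cite{SVdB97,HL02}, which is formed from the largest rank $a_e$ of a free direct summand of $R^{1/p^e}$:
\[
\ehk(I)=\lim_{e\to\infty}\frac{\ell(R/I^{[p^e]})}{p^{ed}},
\qquad\qquad
s(R)=\lim_{e\to\infty}\frac{a_e}{[k^{1/p^e}:k]\,p^{ed}}.
\]
Tucker proved that the second limit always exists \cite{Tuc12}.

Huneke and Leuschke \cite{HL02} observed that $s(R)$ is a lower bound for the drop in Hilbert-Kunz multiplicity along a proper inclusion of ideals. Watanabe and Yoshida asked whether it is the greatest lower bound \cite[Question~1.10]{WY04} (see also \cite{Yao06}), and Polstra and Tucker showed that it is. Our purpose is to give a simpler proof of their theorem.

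\begin{Theoremx}[{\cite[Corollary~6.5]{PT18}}]\label{ThmA}
Every $F$-finite local ring $(R,\m,k)$ satisfies
\[
s(R)=\inf_{\substack{I\subsetneq J\subseteq R\\ \ell(R/I)<\infty}}\frac{\ehk(I)-\ehk(J)}{\ell(J/I)}
=\inf_{\substack{\ell(R/I)<\infty\\ x\in R,\ (I:x)=\m}}\bigl(\ehk(I)-\ehk(I+xR)\bigr).
\]
\end{Theoremx}

As in \cite{PT18}, we find a pair $I,x$ that computes $a_e$ exactly for one given $e$, and then apply an estimate that is uniform in the pair. The estimate is elementary, and the weight of the original proof lies in finding the pair. There one uses that $F$-finite rings are excellent \cite{Kun76}, and then Hochster's theorem that reduced excellent local rings are approximately Gorenstein \cite{Hoc77}. The resulting chain of irreducible ideals is related to Frobenius splittings through the injective hull of $k$. Completion and tight closure give a reduction to domains, and an interchange of limits finishes the argument. There are quicker routes to such a chain for special classes of rings \cite[Lecture of November~5]{Hoc07}. For example, one may use a canonical ideal once $R$ is known to be a complete Cohen-Macaulay domain \cite[Corollary~6.6]{PT18}.

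We write the pair down instead. Suppose $R$ has depth at least two, and let $A$ be a presentation matrix of a module $N$ with no free summand. For any element $x$ and any matrix $B$ of the appropriate size, the ideal
\[
I=(\text{entries of } x\cdot\mathbf{1}-AB)
\]
satisfies $xN\subseteq IN$. A trace computation shows that $x\notin I$ when $x$ and the entries of $B$ are distinct monomials of one degree in a sufficiently deep regular sequence of length two (Proposition~\ref{matrix}). Applied to the nonfree part of $R^{1/p^e}$, this replaces all of the theory listed above. The rings of smaller depth are either regular or not normal, and in both cases the pair is immediate. The existence of $s(R)$ is not assumed; it follows from the same inequalities.

The second theorem in the introduction of \cite{PT18} also has a short proof.

\begin{Theoremx}[{\cite[Theorems~4.3 and~5.5]{PT18}}]\label{ThmB}
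In an $F$-finite local domain $(R,\m,k)$ of dimension $d$, let $I_e\supseteq\m^{[p^e]}$ be ideals indexed by $e\in\N$. Assume that either
\begin{enumerate}[(i.)]
\item some nonzero $c\in R$ satisfies $cI_e^{[p]}\subseteq I_{e+1}$ for every $e$, or
\item some nonzero $\psi\in\Hom_R(R^{1/p},R)$ satisfies $\psi(I_{e+1}^{1/p})\subseteq I_e$ for every $e$.
\end{enumerate}
Then $\ell(R/I_e)/p^{ed}$ converges. Under (ii.), the limit is positive exactly when $\bigcap_e I_e=0$.
\end{Theoremx}

Polstra and Tucker prove the positivity statement for complete domains. They use the Cohen-Gabber theorem, divisors attached to $p^{-1}$-linear maps, the stabilization theorem of Hartshorne-Speiser, Lyubeznik and Gabber, and Chevalley's lemma. We show directly that $\ell((cR+I_e)/I_e)/p^{ed}$ is nondecreasing for a suitable $c\neq0$ (Theorem~\ref{increasing}). This gives convergence and positivity together, whether or not $R$ is complete.

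To our knowledge, the proof of Proposition~\ref{matrix} and the monotonicity in Theorem~\ref{increasing} are new. The statement of Proposition~\ref{matrix} also follows from \cite{Hoc77}, and its proof begins with the familiar translation of splitting into linear equations. The choice of $c$ in Theorem~\ref{increasing} adapts the device by which Hochster and Huneke produce test elements as powers of a given element \cite{HH89}. The remaining steps are known and are credited where they occur.

Section~\ref{prelim} states the two results in characteristic $p$ that we quote and proves two standard lemmas. Theorem~\ref{ThmB} is proved in Section~\ref{limits}. Theorem~\ref{ThmA} is proved in Section~\ref{main}, which uses nothing from Section~\ref{limits} except Proposition~\ref{decreasing}. Section~\ref{question} records a question that the method does not settle.

\section{Preliminaries}\label{prelim}

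From now on $(R,\m,k)$ is a local ring of dimension $d$, $\ell$ denotes length over $R$, and $\N=\{1,2,\ldots\}$. Our reference for general commutative algebra is \cite{Mat86}.

\subsection{Ideals of finite colength}
By Monsky's theorem \cite[Theorem~1.8]{Mon83}, the limit $\ehk(I)$ exists for every ideal $I$ of finite colength. It is zero for the unit ideal.

\begin{Lemma}[{cf.\ \cite[Lemma~1.1]{Mon83}}]\label{growth}
The sequence $\ell(R/\m^{[p^e]})/p^{ed}$ is bounded. For each nonzerodivisor $b\in R$ there is a constant $C_b\geq0$ such that
\[
\frac{\ell\bigl(R/(bR+\m^{[p^e]})\bigr)}{p^{ed}}\leq\frac{C_b}{p^e}\qquad\text{for all } e\in\N.
\]
\end{Lemma}

\begin{proof}
We have $\m^{tp^e}\subseteq\m^{[p^e]}$ when $\m$ has $t\geq1$ generators. Now use the Hilbert-Samuel polynomials of $R$ and of $R/bR$. The latter ring is zero or has dimension less than $d$.
\end{proof}

We say that an ideal $I$ and an element $x$ form a \emph{socle pair} if $\ell(R/I)<\infty$ and $(I:x)=\m$. In that case $(I+xR)^{[p^e]}/I^{[p^e]}\cong R/(I^{[p^e]}:x^{p^e})$, so
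\begin{equation}\label{drop}
\ehk(I)-\ehk(I+xR)=\lim_{e\to\infty}\frac{\ell\bigl(R/(I^{[p^e]}:x^{p^e})\bigr)}{p^{ed}}.
\end{equation}
Applying Frobenius also gives
\begin{equation}\label{colons}
\m^{[p^e]}\subseteq(I^{[p^e]}:x^{p^e})
\qquad\text{and}\qquad
(I^{[p^e]}:x^{p^e})^{[p]}\subseteq(I^{[p^{e+1}]}:x^{p^{e+1}}).
\end{equation}

\begin{Lemma}\label{enlarge}
If $I_0$ is an ideal and $x\in R\setminus I_0$, then some ideal $I\supseteq I_0$ forms a socle pair with $x$.
\end{Lemma}

\begin{proof}
Since $1+\m$ consists of units, $x\notin I_0+\m x$. By Krull's intersection theorem, $x$ lies outside $I=I_0+\m x+\m^t$ for large $t$.
\end{proof}

\subsection{Frobenius and rank}
Suppose $R$ is $F$-finite. Restriction of scalars along the $e$-th iterate of Frobenius is an exact functor $M\mapsto M^{1/p^e}$. For an ideal $I$ and a module $M$ of finite length,
\begin{equation}\label{length}
I\cdot R^{1/p^e}=(I^{[p^e]})^{1/p^e}
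\qquad\text{and}\qquad
\ell(M^{1/p^e})=[k^{1/p^e}:k]\,\ell(M).
\end{equation}
If $R$ is a domain with fraction field $K$, we identify $R^{1/p}$ with the ring of $p$-th roots of elements of $R$, so that $K\otimes_RR^{1/p}=K^{1/p}$. Kunz's formula \cite[Proposition~2.3]{Kun76} gives its rank as
\begin{equation}\label{rank}
r:=[K^{1/p}:K]=[k^{1/p}:k]\,p^d.
\end{equation}

\section{Limits and Positivity}\label{limits}

In this section $R$ is an $F$-finite local domain. Given ideals $I_e\supseteq\m^{[p^e]}$ for $e\in\N$, we write $\eta_e=\ell(R/I_e)/p^{ed}$. Each case of Theorem~\ref{ThmB} comes from a monotone sequence that differs from $\eta_e$ by $O(1/p^e)$.

\subsection{Frobenius linear maps}
The following estimate, which proves case (i.), is due to Polstra and Tucker \cite[Theorem~4.3(i.)]{PT18} and descends from \cite{Mon83,Tuc12}. The proof is essentially theirs.

\begin{Proposition}\label{decreasing}
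For each nonzero $c\in R$ there is a constant $C\geq 0$, depending only on $R$ and $c$, with the following property. If $\m^{[p^e]}\subseteq I_e$ and $cI_e^{[p]}\subseteq I_{e+1}$ for all $e$, then $\eta_e+C/p^e$ is nonincreasing. In particular, $\eta=\lim_e\eta_e$ exists and $\eta\leq\eta_e+C/p^e$ for all $e$.
\end{Proposition}

\begin{proof}
Let $L\cong R^{\oplus r}$ be the $R$-span of a $K$-basis of $K^{1/p}$ chosen inside $(cR)^{1/p}$. Some nonzero element of $R$ kills $R^{1/p}/L$, and its $p$-th power $b$ satisfies $(bR)^{1/p}\subseteq L$. Since $I_eL\subseteq(cI_e^{[p]})^{1/p}\subseteq I_{e+1}^{1/p}$, inclusion induces a map
\[
L/I_eL\longrightarrow(R/I_{e+1})^{1/p}.
\]
Its source has length $r\,\ell(R/I_e)$, and its cokernel is a quotient of $(R/(bR+\m^{[p^{e+1}]}))^{1/p}$. Count lengths and divide by $rp^{ed}$. By \eqref{length}, \eqref{rank} and Lemma~\ref{growth}, the result is $\eta_{e+1}\leq\eta_e+C_b/p^{e+1}$. As $2/p^{e+1}\leq1/p^e$, we may take $C=C_b$.
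\end{proof}

\subsection{Cartier linear maps}
The next result completes the proof of Theorem~\ref{ThmB}.

\begin{Theorem}\label{increasing}
For each nonzero $\psi\in\Hom_R(R^{1/p},R)$ there is a nonzero $c\in R$ with the following property. If $\m^{[p^e]}\subseteq I_e$ and $\psi(I_{e+1}^{1/p})\subseteq I_e$ for all $e$, then
\[
\lambda_e=\frac{\ell\bigl((cR+I_e)/I_e\bigr)}{p^{ed}}
\]
is nondecreasing, and $\eta_e$ converges to $\eta=\sup_e\lambda_e$. Moreover,
\[
\eta=0\iff c\in\bigcap_eI_e\iff\bigcap_eI_e\neq0.
\]
\end{Theorem}

\begin{proof}
Choose a $K$-basis $y_1,\ldots,y_r$ of $K^{1/p}$ inside $R^{1/p}$, and define
\[
\Psi\colon R^{1/p}\to R^{\oplus r},\qquad \Psi(z)=(\psi(y_1z),\ldots,\psi(y_rz)).
\]
The map $K\otimes\Psi$ is injective, because a nonzero $z$ in its kernel would make $K\otimes\psi$ vanish on $zK^{1/p}=K^{1/p}$. It is therefore bijective, and $bR^{\oplus r}\subseteq\Psi(R^{1/p})$ for some nonzero $b\in R$. Put $c=b^2$. Since $(cR)^{1/p}\supseteq(b^pR)^{1/p}=bR^{1/p}$, we have
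\[
\Psi\bigl((cR)^{1/p}\bigr)\supseteq b\,\Psi(R^{1/p})\supseteq cR^{\oplus r}.
\]
The hypothesis gives $\Psi(I_{e+1}^{1/p})\subseteq I_e^{\oplus r}$. Thus $\Psi$ induces a map
\[
\bigl((cR+I_{e+1})/I_{e+1}\bigr)^{1/p}\longrightarrow(R/I_e)^{\oplus r}
\]
whose image contains $((cR+I_e)/I_e)^{\oplus r}$. Comparing lengths by \eqref{length} and \eqref{rank} gives $\lambda_{e+1}\geq\lambda_e$.

By Lemma~\ref{growth}, the $\lambda_e$ are bounded and $\eta_e-\lambda_e=\ell(R/(cR+I_e))/p^{ed}$ tends to zero. Hence $\eta_e$ converges to $\sup_e\lambda_e$, which vanishes exactly when $c$ lies in every $I_e$. Finally, if any nonzero element lies in every $I_e$, then $\eta=0$ by Lemma~\ref{growth}.
\end{proof}

As Polstra and Tucker explain in \cite[Section~5]{PT18}, this criterion yields both the theorem of Aberbach and Leuschke on positivity of the $F$-signature \cite{AL03} and the length criterion for tight closure of Hochster and Huneke \cite[Theorem~8.17]{HH90} for $F$-finite domains. Recent work of Ajit and Apsley \cite{AA26} and of Luo and Polstra \cite{LP26} uses Noether normalizations to bound the $F$-signature from below uniformly under reduction modulo $p$. We claim no such uniformity for the bounds $\lambda_e$.

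\section{F-signature as an Infimum}\label{main}

We first construct the ideals. This step makes no use of the characteristic. It needs the classical quasi-regularity of regular sequences \cite[Theorem~16.2]{Mat86}, and only for two elements.

\begin{Lemma}\label{monomials}
Let $a,b$ be a regular sequence in $R$. If $\sum_{i=0}^hf_ia^ib^{h-i}=0$ with $f_i\in R$, then every $f_i$ lies in $(a,b)$.
\end{Lemma}

\begin{proof}
This is clear for $h=0$. Otherwise $f_0b^h\in aR$, so $f_0=ag$ for some $g\in R$. Cancelling $a$ leaves a relation of degree $h-1$ with coefficients $f_1+bg,f_2,\ldots,f_h$, and we conclude by induction.
\end{proof}

\begin{Proposition}\label{matrix}
Suppose $R$ has depth at least two, and let $N$ be a finitely generated $R$-module with no nonzero free summand. Then there are an ideal $I$ and an element $x\in R\setminus I$ with $xN\subseteq IN$.
\end{Proposition}

\begin{proof}
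Write $N$ as the cokernel of an $n\times m$ matrix $A\colon R^{\oplus m}\to R^{\oplus n}$. Let $X$ be an indeterminate and $Y$ an $m\times n$ matrix of further indeterminates. Let $G$ be the free $R$-module of linear forms in these $mn+1$ indeterminates, and let $H\subseteq G$ be spanned by the entries of $X\mathbf{1}_n-AY$. The elements of $H$ are the forms
\[
\tr\bigl(\Lambda(X\mathbf{1}_n-AY)\bigr)=\tr(\Lambda)\,X-\tr(\Lambda AY),
\]
where $\Lambda$ ranges over the $n\times n$ matrices with entries in $R$.

If such a form were equal to $X$, comparing coefficients would give $\tr(\Lambda)=1$ and $\Lambda A=0$. As $R$ is local, some row of $\Lambda$ would contain a unit. That row would define a surjection $N\to R$, and hence a free summand of $N$. So $X\notin H$, and Krull's intersection theorem gives $t\in\N$ with
\begin{equation}\label{krull}
X\notin H+\m^tG.
\end{equation}

Choose a regular sequence $a,b$ in $\m^t$. Let $\pi\colon G\to R$ be the $R$-linear map that substitutes the $mn+1$ monomials $a^ib^{mn-i}$, in any order, for the $mn+1$ indeterminates. By Lemma~\ref{monomials}, $\ker\pi\subseteq\m^tG$. Hence \eqref{krull} shows that $x=\pi(X)$ does not lie in the ideal $I=\pi(H)$. The entries of $x\mathbf{1}_n-A\,\pi(Y)$ do lie in $I$. Therefore $xR^{\oplus n}\subseteq A(R^{\oplus m})+IR^{\oplus n}$, which says that $xN\subseteq IN$.
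\end{proof}

For example, if $N=R/fR$ with $0\neq f\in\m$, the construction gives $x=b$ and $I=(b-fa)$.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Call the two infima $\rho_1$ and $\rho_2$, in the order in which they are displayed. The second is taken over the inclusions with $\ell(J/I)=1$, so $\rho_1\leq\rho_2$. Put $r_e=[k^{1/p^e}:k]\,p^{ed}$ and $s_e=a_e/r_e$, and write $R^{1/p^e}\cong R^{\oplus a_e}\oplus N_e$. By the maximality of $a_e$, the module $N_e$ has no nonzero free summand.

Let $I\subsetneq J$ be ideals of finite colength. Following \cite{HL02}, we compute the length of $JR^{1/p^e}/IR^{1/p^e}$ from this decomposition. By \eqref{length},
\begin{equation}\label{identity}
\frac{\ell(J^{[p^e]}/I^{[p^e]})}{p^{ed}}=s_e\,\ell(J/I)+\frac{\ell(JN_e/IN_e)}{r_e}.
\end{equation}
Discarding the last term and letting $e\to\infty$ shows that $\limsup_es_e\leq\rho_1$. It remains to prove
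\begin{equation}\label{goal}
\rho_2\leq\liminf_{e\to\infty}s_e,
\end{equation}
for then $s_e$ converges and its limit equals both infima.

\smallskip
\emph{Case 1: $R$ is a normal domain.}
Let $C$ be the constant of Proposition~\ref{decreasing} for $c=1$, and fix $e\in\N$. We claim that there is a socle pair $I,x$ with $xN_e\subseteq IN_e$. If $d\geq2$, then $R$ has depth at least two by Serre's criterion, and we apply Proposition~\ref{matrix} followed by Lemma~\ref{enlarge}. If $d\leq1$, then $R$ is a field or a discrete valuation ring. The torsion-free module $N_e$ is then free, hence zero, and we take $I=\m$ and $x=1$.

For $J=I+xR$ and this value of $e$, the last term of \eqref{identity} vanishes, so
\[
\frac{\ell\bigl(R/(I^{[p^e]}:x^{p^e})\bigr)}{p^{ed}}=s_e.
\]
By \eqref{colons}, Proposition~\ref{decreasing} applies to the ideals $(I^{[p^j]}:x^{p^j})$ for $j\in\N$. Together with \eqref{drop}, it gives
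\[
\rho_2\leq\ehk(I)-\ehk(I+xR)\leq s_e+\frac{C}{p^e}.
\]
Since $C$ depends only on $R$, this proves \eqref{goal}.

\smallskip
\emph{Case 2: $R$ is not a normal domain.}
We show that $\rho_2=0$, by the usual argument for the normality of weakly $F$-regular rings (cf.\ \cite{HH90}). It suffices to find an ideal $I_0$, an element $x\notin I_0$, and a nonzerodivisor $b$ such that $bx^{p^e}\in I_0^{[p^e]}$ for all $e\in\N$. Indeed, enlarge $I_0$ to $I$ as in Lemma~\ref{enlarge}. Then $(I^{[p^e]}:x^{p^e})$ contains $bR+\m^{[p^e]}$, so the limit \eqref{drop} is zero by Lemma~\ref{growth}.

If $R$ is not reduced, take $I_0=0$, $b=1$, and any $x\neq0$ with $x^2=0$. If $R$ is reduced, its total ring of fractions $Q$ is a finite product of fields. Some $u\in Q\setminus R$ is integral over $R$: this is our hypothesis when $Q$ is a field, and otherwise any nontrivial idempotent will do because $R$ is local. Write $u=x/a$ with $x\in R$ and $a\in R$ a nonzerodivisor, and put $I_0=aR$, so that $x\notin I_0$. The module $R[u]$ is finitely generated, so $bR[u]\subseteq R$ for some nonzerodivisor $b\in R$. Then $bx^{p^e}=a^{p^e}\cdot bu^{p^e}\in I_0^{[p^e]}$, as required.
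\end{proof}

\section{A Remaining Question}\label{question}

The pair constructed in Case~1 depends on a presentation of $N_e$, and so it changes with $e$. Our proof therefore does not decide the following question, which Polstra and Tucker attribute to Watanabe and Yoshida.

\begin{Question}[{cf.\ \cite[Question~7.2]{PT18}}]
If $R$ is a complete $F$-finite normal local domain, are the infima in Theorem~\ref{ThmA} attained?
\end{Question}

As noted in \cite{PT18}, weak and strong $F$-regularity agree for any ring for which the answer is yes.

\end{document}
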